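# Factorial survival analysis under dependent censoring with an unknown copula

Claude

*Autonomous unpublished manuscript*

**Abstract**

Treatment comparisons under dependent censoring usually rest on a copula that the analyst has to guess. We determine what can be concluded when the groups share an arbitrary copula and no model is imposed on the margins. For any number of groups, we characterize the closure of the identified set. A comparison of two survival probabilities holds for all copulas if and only if it holds along an explicit one-parameter family of imputations, which gives sharp bounds in closed form. We then construct a test of equal survival that is valid for every copula, all censoring distributions and every sample size. It is consistent against every alternative at which any valid test has power above its level. The same construction gives finite-sample tests for main and interaction effects, measured by Mann–Whitney effects, medians or restricted means. The associated confidence sets have the smallest possible limit.

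## 1. Introduction

Factorial trials study several treatments at once. For survival outcomes, their main and interaction effects can be expressed nonparametrically through Mann–Whitney effects [1] or medians [2]. The standard tests for these effects require independent censoring.

When censoring depends on survival, the survival function is not identified [3], and the general bounds of Peterson [4] are wide. A known copula restores identification through the copula-graphic estimator [5,6]. On this basis, Emura, Ditzhaus, Dobler and Murotani [7] developed a factorial *F*-test. Their implementation uses one copula for all groups, and their data analysis is repeated for several Clayton copulas because the data cannot select one. This leaves open which conclusions would survive *every* choice of copula, and how to test them.

One line of work identifies the dependence through models for the margins [8,9], or through an Archimedean structure and an exclusion restriction [10]. Another derives bounds within regression models [11,12]. The closest results are those of Bond and Shaw [13] and Lo and Wilke [14], who also assume a copula that does not vary across groups. The former bound the time transformation between two groups under an ordering assumption. The latter compare groups at equal overall survival and give sufficient conditions for the sign of an effect to be identified. We use that comparison too. To our knowledge, the full identified set has not been determined, and no finite-sample test is available for this model.

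In this article, we solve both problems. Theorem 1 shows that a single monotonicity condition contains all the information that a common copula provides. Theorem 2 gives sharp bounds and a necessary and sufficient condition for the sign of an effect to be identified. Theorems 3–5 give distribution-free inference and show that its range of consistency cannot be enlarged.

Section 2 sets out the model. Sections 3 and 4 treat identification and inference. Section 5 gives examples, and Section 6 discusses limitations. The proofs are in the Appendices.

## 2. Background

### 2.1 Model and data

Consider $d$ groups of independent subjects, with sizes $n_i$ and total size $N$. The survival time $T_{ij}$ and censoring time $U_{ij}$ satisfy

$$\Pr(T_{ij}>t,\ U_{ij}>t')=C\{S_i(t),G_i(t')\},\qquad i=1,\dots,d. \tag{1}$$

A *model* consists of an arbitrary copula $C$ and continuous survival functions $S_i,G_i$ that equal one at zero. We require that $F_i=1-S_i$ be strictly increasing on the follow-up period $[0,\tau]$, with $F_i(\tau)<1$. A copula is *regular* if it has a density bounded away from zero and infinity.

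We observe $X_{ij}=\min(T_{ij},U_{ij})$ and $\delta_{ij}=1\{T_{ij}\le U_{ij}\}$ up to time $\tau$. The observable law $\boldsymbol P=(P_1,\dots,P_d)$ is described by the continuous functions

$$a_i(t)=\Pr(X_{ij}\le t,\delta_{ij}=1),\qquad b_i(t)=\Pr(X_{ij}\le t,\delta_{ij}=0),\qquad r_i=a_i+b_i$$

on $[0,\tau]$. Thus $r_i(t)$ is the fraction that has left observation by time $t$. Peterson's bounds are $a_i\le F_i\le r_i$.

***Assumption 1***: *Each $a_i$ is strictly increasing, and $r_i(\tau)<1$.*

We impose this on the true law $\boldsymbol P$. It is not needed for the finite-sample validity of any procedure below.

### 2.2 Treatment effects

A *quantile vector* $q$ consists of numbers $e_i\in(0,1]$ and continuous nondecreasing maps $q_i$ from $[0,e_i]$ onto $[0,\tau]$. We set $q_i=\tau$ on $[e_i,1]$. Convergence means convergence of the $e_i$ and uniform convergence of the $q_i$.

The vector is *proper* if each $e_i<1$ and each $q_i$ is strictly increasing on $[0,e_i]$. Every model has the proper quantile vector $q_i=F_i^{-1}$, $e_i=F_i(\tau)$. We call the argument $x$ of $q_i$ the *rank*, and write $a_i^q=a_i\circ q_i$, and similarly $b_i^q$ and $r_i^q$.

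The pairwise and relative effects of [1,7] are

$$w_{i\ell}=\int_0^1\!\!\int_0^1\Big[1\{q_i(x)>q_\ell(y)\}+\tfrac12 1\{q_i(x)=q_\ell(y)\}\Big]dx\,dy,\qquad p_i=\frac1d\sum_{\ell=1}^d w_{i\ell}.$$

Let $\psi(q)\in\mathbb R^d$ denote any one of three vectors: the relative effects $p_i$, the truncated medians $q_i(1/2)$, or the restricted means $\int_0^1q_i$. A factorial hypothesis has the form $H_0:\boldsymbol L\psi=\boldsymbol 0$ for a contrast matrix $\boldsymbol L$.

## 3. Identification under an unknown copula

### 3.1 The identified set

Let $\mathcal Q$ be the set of quantile vectors satisfying two conditions.

**(Q1)** Each $a_i^q$ is 1-Lipschitz, and $r_i^q(x)\ge x$ on $[0,e_i]$.

**(Q2)** For $i\ne\ell$, the difference $a_\ell^q-a_i^q$ is nonincreasing on every interval contained in
$$\{x<\min(e_i,e_\ell):\ r_i^q(x)<r_\ell^q(x)\}.$$

Condition (Q1) is a one-sample restriction of the type studied in [4,15]. Condition (Q2) says that, at equal rank, a group with more subjects at risk has at least as many observed events. It resembles the monotone selection condition of Lee [16], but it follows from (1), and its direction may change over time.

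Both conditions are preserved under limits. Since $a_i^{-1}$ is continuous and $a_i(\tau)\le e_i\le r_i(\tau)$, the Arzelà–Ascoli theorem shows that $\mathcal Q$ is compact.

**Theorem 1.**

*(a) The quantile vector of every model that generates $\boldsymbol P$ belongs to $\mathcal Q$.*

*(b) For every $q\in\mathcal Q$, there are models with regular copulas that generate $\boldsymbol P$ exactly and whose quantile functions converge uniformly to $q_1,\dots,q_d$.*

*(c) For every proper $q\in\mathcal Q$, there are models with regular copulas that have quantile vector exactly $q$ and whose observable laws converge to $\boldsymbol P$ in total variation.*

Thus $\mathcal Q$ describes, up to closure, the result of a sensitivity analysis over all copulas. Restricting the analysis to regular copulas does not make it smaller.

### 3.2 Sharp bounds in closed form

For $u\in[0,1]$, let $A_i(u)$ and $B_i(u)$ be the values of $a_i$ and $b_i$ at the time $r_i^{-1}[\min\{u,r_i(\tau)\}]$. Define the *threshold imputation*

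$$F_i^{[u]}(t)=a_i(t)+\min\{b_i(t),B_i(u)\}.$$

It counts a censoring as an event if the subject is among the first fraction $u$ of the group to leave. All subjects censored later are counted as survivors. The same $u$ is used in every group. Put

$$\Delta_{i\ell}(s,t)=\min_{0\le u\le1}\big\{F_i^{[u]}(s)-F_\ell^{[u]}(t)\big\}. \tag{2}$$

**Theorem 2.** *Let $i\neq\ell$ and $s,t\in(0,\tau)$. Over all models that generate $\boldsymbol P$,*

$$\inf\{S_\ell(t)-S_i(s)\}=\begin{cases}\Delta_{i\ell}(s,t)&\text{if }\Delta_{i\ell}(s,t)\ge0,\\ a_i(s)-r_\ell(t)&\text{if }\Delta_{i\ell}(s,t)<0.\end{cases}$$

*The infimum over models with regular copulas is the same. In particular, $S_\ell(t)\ge S_i(s)$ holds in all these models if and only if it holds for every threshold imputation.*

Sharp upper bounds follow by exchanging the groups. The second case is Peterson's bound. So a common copula either guarantees the sign and a minimum size of an effect, or does not improve that bound at all.

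The theorem also determines the possible quantile–quantile curves $\{(s,t):F_i(s)=F_\ell(t)\}$. Their union over all copulas has the same closure in $(0,\tau)^2$ as their union over the imputations. Indeed, a point on no imputed curve has $\Delta_{i\ell}(s,t)>0$ or $\Delta_{\ell i}(t,s)>0$, by continuity in $u$. Conversely, each imputation belongs to $\mathcal Q$ (Appendix A3), so Theorem 1(b) applies.

## 4. Proposed method

### 4.1 A distribution-free confidence set

Let $\hat a_i,\hat b_i,\hat r_i$ be the empirical versions of $a_i,b_i,r_i$. For a proper $q$ and $i\ne\ell$, put
$$E=\hat a_\ell^q-\hat a_i^q,\qquad Z=\hat b_i^q-\hat b_\ell^q,\qquad E(0-)=0.$$
Departures from (Q2) and (Q1) are measured by

$$D_{i\ell}(q)=\sup_{0\le x\le y\le \min(e_i,e_\ell)}\Big[E(y)-\max\Big\{E(x-),\ \sup_{x\le z\le y}Z(z)\Big\}\Big], \tag{3}$$

$$D_i(q)=\sup_{0\le x\le y\le e_i}\max\big\{\hat a_i^q(y)-\hat a_i^q(x)-(y-x),\ \ y-\hat r_i^q(y)\big\}.$$

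Let $K_{n,m}$ be Kuiper's statistic [17] for two independent samples from one continuous distribution. It is the largest absolute difference between their empirical probabilities of an interval. Let $K_n$ be the one-sample version. Both are distribution-free.

Divide $\alpha$ into fixed positive shares, and take the corresponding quantiles $c_{i\ell}=c_{\ell i}$ and $c_i$, so that

$$\sum_{i<\ell}\Pr(K_{n_i,n_\ell}>c_{i\ell})+\sum_i\Pr(K_{n_i}>c_i)\le\alpha .$$

These values are $O\{(\min_i n_i)^{-1/2}\}$. In the spirit of Doksum and Sievers [18], we invert the statistics:

$$\mathcal R_N=\{q\text{ proper}:\ D_{i\ell}(q)\le c_{i\ell}\text{ and }D_i(q)\le c_i\text{ for all }i\ne\ell\}.$$

Define $\hat A_i,\hat B_i$ by linear interpolation of $\hat a_i,\hat b_i$ against $\hat r_i$, constant beyond $\hat r_i(\tau)$. Substitution into (2) gives $\hat\Delta_{i\ell}$.

**Theorem 3.** *Consider any model, with quantile vector $q$, and any sample sizes.*

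*(a) The statistic $\max\{D_{i\ell}(q),D_{\ell i}(q)\}$ is stochastically no larger than $K_{n_i,n_\ell}$, and $D_i(q)$ is stochastically no larger than $K_{n_i}$. Hence $\Pr(q\in\mathcal R_N)\ge1-\alpha$.*

*(b) On the event $q\in\mathcal R_N$, for all $i\ne\ell$ and $s,t\in[0,\tau]$ with $\hat\Delta_{i\ell}(s,t)>c_{i\ell}$,*

$$S_\ell(t)>S_i(s)\qquad\text{and}\qquad S_\ell(t)-S_i(s)\ge\hat\Delta_{i\ell}(s,t)-c_{i\ell}-c_i .$$

### 4.2 The test of equal survival

Under $H_0^S:S_1=\dots=S_d$ on $[0,\tau]$, the statistic (3) does not depend on the common quantile function. It is computed directly on the time axis. We reject if some $D_{i\ell}>c_{i\ell}$, and all of $\alpha$ may be spent on these pairs.

For $d=2$ and no censoring, $\max(D_{12},D_{21})$ is the Kolmogorov–Smirnov statistic on $[0,\tau]$. The large-sample 5% critical value is $1.747(1/n_1+1/n_2)^{1/2}$, where the uncensored test would use the constant $1.358$.

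The test examines the following condition:

$$a_\ell-a_i\text{ is nonincreasing on every time interval on which }r_i<r_\ell,\quad\text{for all }i\ne\ell. \tag{4}$$

**Theorem 4.** *The test has level $\alpha$ in every model satisfying $H_0^S$, for all sample sizes. Moreover:*

*(a) If (4) fails, its power tends to one as $\min_in_i\to\infty$.*

*(b) If (4) holds, every test that has level $\alpha$ in all null models with regular copulas has power at most $\alpha$ at $\boldsymbol P$, for all sample sizes.*

*(c) If $G_1=\dots=G_d$ and $C(\cdot,v)$ is strictly increasing for $v>0$, then (4) fails under every alternative to $H_0^S$.*

### 4.3 Tests for main and interaction effects

We reject $H_0:\boldsymbol L\psi=\boldsymbol 0$ if no $q\in\mathcal R_N$ satisfies it. By Theorem 3, these tests have simultaneous level $\alpha$ over all contrasts.

Let $\Psi$ be the set of all limits of $\psi(q^n)$, where the $q^n$ are proper and converge to an element of $\mathcal Q$. This set is compact. For medians and restricted means, it equals $\psi(\mathcal Q)$, the closure of the identified set. For relative effects it can be larger, because they are discontinuous at tied distributions.

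**Theorem 5.**

*(a) Almost surely, $\psi(\mathcal R_N)$ is eventually contained in any given neighborhood of $\Psi$ as $\min_in_i\to\infty$. Hence the test is consistent whenever $\boldsymbol 0\notin\boldsymbol L\Psi$.*

*(b) Every $\psi_0\in\Psi$ is a limit of the effects of models with regular copulas whose observable laws converge to $\boldsymbol P$ in total variation.*

Part (b) shows that the limit in (a) cannot be reduced. At any fixed sample size, a confidence set that is valid for all regular copulas must meet each neighborhood of each $\psi_0\in\Psi$ with probability at least $1-\alpha$ under $\boldsymbol P$. Likewise, if $\boldsymbol 0\in\boldsymbol L\Psi$ and $\eta>0$, no valid level-$\alpha$ test of $\|\boldsymbol L\psi\|\le\eta$ has power above $\alpha$ at $\boldsymbol P$.

## 5. Examples

We use two simulation designs from [7]. In both, $\tau=1$, the copula is Clayton with parameter 2, and $S_i(t)=G_i(t)=e^{-\lambda_it}$. Then
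$$r_i(t)=1-(2e^{2\lambda_it}-1)^{-1/2},\qquad a_i=b_i=r_i/2.$$

**Example 1 (Scenario 4).** Take $\lambda_1=1$ and $\lambda_3=1.5$. Concavity of $r_1$ gives $a_3<r_1$, so Peterson's intervals overlap at every time. In contrast, $\Delta_{31}(t,t)=\{r_3(t)-r_1(t)\}/2>0$. At $t=0.5$, the lower bound for $S_1-S_3$ rises from $-0.202$ to $0.060$.

Furthermore, $\Delta_{31}(t,1.5t)=\Delta_{13}(1.5t,t)=0$. Hence $S_3(t)=S_1(1.5t)$ for $t<2/3$ under every copula. The treatment effect on the time scale is point identified, although neither survival function is.

**Example 2 (Scenario 1).** Take two groups with $\lambda_1=\lambda_2=1$ and common functions $a,b,r$. By inequality (A5) below, every $q\in\mathcal Q$ has $q_1=q_2$. The confidence sets for differences of medians and restricted means therefore shrink to zero.

However, $\mathcal Q$ contains the vector with $q_1=q_2=a^{-1}$ on $[0,a(\tau)]$, $e_1=r(\tau)$ and $e_2=a(\tau)$. Along proper approximations, $w_{21}$ tends to $\tfrac12+\tfrac12b(\tau)\{1-a(\tau)\}=0.616$. By symmetry, $0.384$ is also a limit. Theorem 5(b) shows that no valid confidence interval for the Mann–Whitney effect can shrink to a point here.

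## 6. Conclusion and discussion

For comparisons of survival probabilities, a sensitivity analysis over all common copulas reduces to one threshold parameter. Valid inference needs no copula estimate, smoothing or resampling. Example 2 also suggests that medians and restricted means can be more useful than Mann–Whitney effects when the copula is unknown.

The common copula remains an assumption, but it can be relaxed. Suppose that the copulas of groups $i$ and $\ell$ differ by at most $\varepsilon$ in total variation. Coupling the two copulas changes (3) by at most $\mathrm{Bin}(n_\ell,\varepsilon)/n_\ell$. Adding an upper quantile of this variable to $c_{i\ell}$, with its own share of $\alpha$, preserves validity.

Our optimality statements concern consistency and limit sets. They do not concern local power, and the Kuiper calibration can be conservative. The global test and the pairwise bounds are explicit. General factorial contrasts require optimization over $\mathcal R_N$, for which we have not given an efficient algorithm.

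# Appendices

## A1. Rank representation and proof of Theorem 1(a)

Put $V=F_i(T_{ij})$ and $W=G_i(U_{ij})$. In every group, $\Pr(V>x,W\le v)=C(1-x,v)$. Let $\gamma_i=G_i\circ q_i$. A monotone function has only countably many levels of constancy. Therefore, outside one null set and for all $x\le e_i$,

$$\begin{aligned}\text{an event is observed at }q_i(x)&\iff V=x,\ W\le\gamma_i(x),\\ X_{ij}\le q_i(x)&\iff V\le x\ \text{ or }\ W\ge\gamma_i(x).\end{aligned}\tag{A1}$$

Consequently,
$$a_i^q(x)=\Pr\{V\le x,W\le\gamma_i(V)\},\qquad 1-r_i^q(x)=C\{1-x,\gamma_i(x)\}.$$
These formulas give (Q1). On an interval where $r_i^q<r_\ell^q$, the second forces $\gamma_i>\gamma_\ell$. The first then gives (Q2). ∎

## A2. Construction of copulas and proof of Theorem 1(b,c)

A *kernel* is a function $k(x,\zeta)$, $0\le x<1$, that is measurable in $x$ and continuous in $\zeta$. It equals $0$ for $\zeta\le0$ and $1$ for $\zeta\ge1-x$. For $0\le\zeta\le1-x$, we require the following, with some constants $x_0<1$ and $0<\lambda<\Lambda$:

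- if $x\le x_0$, the difference quotients in $\zeta$ lie in $[\lambda,\Lambda]$;
- if $x>x_0$, then $k(x,\zeta)=\zeta/(1-x)$.

**Lemma 1.** *Each kernel defines a regular copula with the following properties.*

*(i) Let $e<1$, and let $\pi$ be continuous on $[0,e]$, with $\pi(0)=1$ and $0<\pi(x)\le1-x$. Put $g(x)=\int_0^xk\{y,\pi(y)\}dy$, and suppose that $\pi+g$ is nonincreasing. For every increasing homeomorphism $q:[0,e]\to[0,\tau]$, there are continuous margins with $F^{-1}=q$ for which $a^q=g$ and $r^q=1-\pi$.*

*(ii) With suitable margins, the copula generates any $P_i$ satisfying Assumption 1.*

*Proof.* Solve
$$\partial_xJ(x,v)=-k\{x,J(x,v)\},\qquad J(0,v)=v\in[0,1].$$
The solution is unique, with $J(x,0)=0$ and $J(x,1)=1-x$. For $x\le x_0$, Gronwall's inequality shows that its difference quotients in $v$ lie in $[e^{-\Lambda},1]$. For $x>x_0$, we have $J(x,v)=J(x_0,v)(1-x)/(1-x_0)$.

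Thus $v\mapsto k\{x,J(x,v)\}$ is a distribution function on $[0,1]$ whose slopes are bounded away from zero and infinity, uniformly in $x$. Take it as the conditional distribution of $W$ given a uniform $V=x$. Then $\Pr(V>x,W\le v)=J(x,v)$, and $C(1-x,v)=J(x,v)$ is a regular copula.

(i) Define the continuous function $\gamma$ by $J\{x,\gamma(x)\}=\pi(x)$. Fix $y$, and let $h(x)=\pi(x)-J\{x,\gamma(y)\}$, so that $h(y)=0$. Since $\pi+g$ is nonincreasing and $k$ is nondecreasing in $\zeta$, the function $h$ is nonincreasing on each interval where it is positive. Hence $h(x)\le0$ for $x\ge y$, and $\gamma$ is nonincreasing.

Set $F=q^{-1}$ and $G=\gamma\circ q^{-1}$, and extend both continuously beyond $\tau$. The conclusion follows from (A1).

(ii) Let $\Pi_i=1-r_i\circ a_i^{-1}$ on $[0,a_i(\tau)]$, extended as a constant on each side. On that interval, $\Pi_i(y)+y$ is nonincreasing. Carathéodory's existence theorem gives a solution of

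$$g_i'(x)=k\{x,\Pi_i(g_i(x))\},\qquad g_i(0)=0. \tag{A2}$$

Its derivative is bounded away from zero. Until $g_i$ reaches $a_i(\tau)$, we have $\Pi_i(g_i(x))+x\le1$. Indeed, on any interval where this fails, $g_i'=1$ and the left side is nonincreasing.

Since $\Pi_i\ge1-r_i(\tau)$, the solution reaches $a_i(\tau)$ at some $\tilde e_i\le r_i(\tau)$. Apply (i) with $\pi=\Pi_i\circ g_i$ and $q=a_i^{-1}\circ g_i$. ∎

Now fix $q\in\mathcal Q$, and write $\pi_i=1-r_i^q$ and $f_i=(a_i^q)'\in[0,1]$. The next lemma breaks ties among the $\pi_i$ in the order of the $f_i$.

**Lemma 2.** *For every small $\varepsilon>0$, there are a kernel $k$ and nondecreasing Lipschitz functions $\xi_i$, with $\xi_i(0)=0$ and $\xi_i\le2\varepsilon$, such that $\tilde\pi_i=\pi_i-\xi_i$ is positive and*

$$k(x,\tilde\pi_i)\le f_i+\xi_i'\ \text{ a.e. on }[0,e_i],\qquad\int_0^{e_i}|k(x,\tilde\pi_i)-f_i|\,dx\le(d+2)\varepsilon. \tag{A3}$$

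*Proof.* Let $x_0=\max_ir_i(\tau)$, and take $\varepsilon<\min\{\min_ie_i,(1-x_0)/3\}$. Choose $\eta_i\in C^1[0,1]$ with $\eta_i(0)=0$ and $\int_0^1|\eta_i-f_i|\le\varepsilon$. Let $H=1+\max_i\|\eta_i'\|_\infty$. For $0<\theta<\varepsilon/(2H)$, put

$$\xi_i(x)=\min(x,\varepsilon)+\theta\{Hx-\eta_i(x)\}.$$

Then $\xi_i\le2\varepsilon$ and $\xi_i'\ge\theta$, while $\xi_i'\ge1$ on $(0,\varepsilon)$. Also $\tilde\pi_i\ge1-x_0-2\varepsilon>0$.

For $M\ge1/\varepsilon$, $x\in[\varepsilon,x_0]$ and $\zeta\in[0,1-x]$, define

$$k_0(x,\zeta)=\min\Big[1,\ M\zeta,\ \min_{\ell:\,x<e_\ell}\big\{f_\ell(x)+M(\zeta-\tilde\pi_\ell(x))^+\big\}\Big],$$

$$k(x,\zeta)=(1-\theta)k_0(x,\zeta)+\frac{\theta\zeta}{1-x}.$$

For other $x$, set $k=\zeta/(1-x)$. By (Q1), $\tilde\pi_\ell(x)\le1-x-\varepsilon$ for $\varepsilon\le x<e_\ell$. Thus $k_0(x,1-x)=1$, and $k$ is a kernel. Taking $\ell=i$ gives $k(x,\tilde\pi_i)\le f_i+\theta$ on $[\varepsilon,e_i)$. Together with $k\le1$ on $(0,\varepsilon)$, this proves the first part of (A3).

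For $\varepsilon\le x<e_i$, letting $M\to\infty$ gives

$$k_0(x,\tilde\pi_i)\to\min\{f_\ell(x):\ x<e_\ell,\ \tilde\pi_\ell(x)\ge\tilde\pi_i(x)\}.$$

For fixed $x$ and small $\theta$, each index in this minimum satisfies one of two conditions.

- $\pi_\ell>\pi_i$. Then $f_\ell\ge f_i$ for almost every such $x$, by (Q2).
- $\pi_\ell=\pi_i$ and $\eta_\ell\ge\eta_i$. Then $f_\ell\ge f_i-|f_\ell-\eta_\ell|-|f_i-\eta_i|$.

The minimum therefore lies between $f_i-\sum_\ell|f_\ell-\eta_\ell|$ and $f_i$. By dominated convergence, choosing first $\theta$ small and then $M$ large makes the integral over $[\varepsilon,e_i]$ at most $(d+1)\varepsilon$. The interval $[0,\varepsilon]$ contributes at most $\varepsilon$. ∎

**Proof of Theorem 1(b).** Fit every group exactly by Lemma 1(ii), using the kernel of Lemma 2. We compare the solution $g_i$ of (A2) with $a_i^q$ on $[0,\min(e_i,\tilde e_i)]$. Note that $\Pi_i(a_i^q)=\pi_i$.

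Where $g_i<a_i^q$, we have $\Pi_i(g_i)\ge\tilde\pi_i$, so $g_i'\ge k(x,\tilde\pi_i)$. Where $g_i>a_i^q+2\varepsilon$, we have $\Pi_i(g_i)\le\pi_i-2\varepsilon\le\tilde\pi_i$, so $g_i'\le k(x,\tilde\pi_i)$. Integrating over these excursions and using (A3) yields
$$|g_i-a_i^q|\le(d+4)\varepsilon.$$

At the right endpoint, one of the two functions equals $a_i(\tau)$. With both stopped at that value, the bound persists on $[0,1]$. Uniform continuity of $a_i^{-1}$ completes the proof. ∎

Theorem 1(c) is the case $q'=q$ of the next lemma.

**Lemma 3.** *Let $q\in\mathcal Q$, and let $q'$ be proper with the same endpoints $e_i$. For every small $\varepsilon>0$, some model with a regular copula has quantile vector $q'$ and an observable law $\boldsymbol P'$ satisfying*

$$d_{TV}(P_i',P_i)\le(d+4)\varepsilon+\int_{\{q_i\ne q_i'\}}dr_i^q\qquad\text{for all }i.$$

*Proof.* The function $\pi_i+a_i^q=1-b_i^q$ is nonincreasing. By (A3), so is $\tilde\pi_i(x)+\int_0^xk(y,\tilde\pi_i(y))dy$. Apply Lemma 1(i) with $\tilde\pi_i$ and $q_i'$.

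On the rank scale, compare the new law with the law described by $a_i^q$ and $b_i^q$. In total variation norm, the event measures differ by at most $(d+2)\varepsilon$, and the censoring measures by at most $(d+4)\varepsilon$. The masses remaining at the end differ by at most $2\varepsilon$. Hence $d_{TV}\le(d+4)\varepsilon$ on this scale.

The laws $P_i'$ and $P_i$ are the images of these two laws under $q_i'$ and $q_i$. Using different maps adds at most the stated integral. ∎

## A3. Proof of Theorem 2

Write $\Delta=\Delta_{i\ell}(s,t)$ and $m(u)=\max_{v\le u}\{A_i(v)-A_\ell(v)\}$.

If $r_i(s)<r_\ell(t)$, taking $u=1$ shows that $\Delta<0$. Otherwise, the difference in (2) is nondecreasing for $u\ge r_\ell(t)$. For smaller $u$, we have $B_i-B_\ell=A_\ell-A_i$. Thus

$$\Delta=a_i(s)-a_\ell(t)-m\{r_\ell(t)\}\qquad\text{if }r_i(s)\ge r_\ell(t). \tag{A4}$$

Every $q\in\mathcal Q$ satisfies

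$$a_i^q(x)-a_\ell^q(x)\le m\{r_\ell^q(x)\},\qquad x\le\min(e_i,e_\ell). \tag{A5}$$

When $r_i^q(x)\le r_\ell^q(x)$, this follows from the monotonicity of $A_i$. Otherwise, go back to the last rank at which $r_i^q=r_\ell^q$. The bound holds there, and by (Q2) the left side has not increased since.

**The case $\Delta\ge0$.** Take any model generating $\boldsymbol P$, and set $x=\min\{F_i(s),F_\ell(t)\}$. By (A4) and (A5),

$$a_i(s)-a_i^q(x)\ge\Delta+a_\ell(t)-a_\ell^q(x).$$

If $F_i(s)<F_\ell(t)$, the left side is zero and the right side is positive. Hence $x=F_\ell(t)$, and (Q1) gives $F_i(s)-F_\ell(t)\ge\Delta$.

For sharpness, let $q$ consist of the inverses of the imputations $F_h^{[u]}$, $h=1,\dots,d$. It is proper and satisfies (Q1). For ranks $x<\min(u,e_h)$, we have $r_h^q(x)=x$. For $u<x<e_h$, the slope of $a_h^q$ is one. So (Q2) holds.

Choose the minimizing $u$ and apply Theorem 1(b). The approximating distribution functions converge at $s$ and $t$, because each of these values is taken by the relevant quantile function at exactly one rank.

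**The case $\Delta<0$.** Peterson's bounds give the lower bound. To show sharpness, it suffices to treat groups $i$ and $\ell$. The proof of Theorem 1(b) uses a kernel copula, and Lemma 1(ii) fits all other groups with that same copula.

For $x<a_i(\tau)$, put $q_i=a_i^{-1}$, $\rho=r_i^q$, and

$$g(x)=\min_{0\le y\le x}\{A_\ell(\rho(y))+x-y\}=x-m\{\rho(x)\}.$$

This function is nondecreasing and 1-Lipschitz, with $g(0)=0$. It satisfies $g\le A_\ell\circ\rho$, and it has slope one wherever the inequality is strict.

We also have $g\{a_i(s)\}<a_\ell(t)$. If $r_i(s)\ge r_\ell(t)$, this follows from (A4) and $\Delta<0$. Otherwise it follows from $g\le A_\ell\circ\rho$. Choose $x_1\in(a_i(s),a_i(\tau))$ with $g(x_1)<a_\ell(t)$, and set $q_\ell=a_\ell^{-1}\circ g$ on $[0,x_1]$.

On this interval, $r_\ell^q\le r_i^q$. Where the inequality is strict, both $a_i^q$ and $a_\ell^q$ have slope one, so (Q2) holds. Moreover, $r_i^q(x)\ge x$. The same holds for $r_\ell^q$, since it agrees with $r_i^q$ at ties and $r_\ell^q(x)-x$ is nondecreasing between ties. This gives (Q1).

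Beyond $x_1$, continue the two quantile functions by

$$r_h^q(x)=\max\{r_h^q(x_1),x\},\qquad x_1\le x\le e_h=r_h(\tau),\quad h\in\{i,\ell\}.$$

Condition (Q1) persists. Where the two values of $r_h^q$ differ, the larger is locally constant, so (Q2) persists too.

Finally, $q_i$ takes the value $s$ only at $a_i(s)$, and $q_\ell$ takes the value $t$ only at $r_\ell(t)$. Theorem 1(b) gives models in which $F_i(s)-F_\ell(t)\to a_i(s)-r_\ell(t)$. ∎

## A4. Proof of Theorem 3

**(a)** Fix $i\ne\ell$. For each subject in group $\ell$, keep $(V,W)$ and form the *starred record* that the subject would have produced under the margins of group $i$. This device is related to artificial censoring [19], but we use it only in the proof.

Encode a record as $X$ if it is an event and as $-X$ if it is censored. The encoded starred records and those of group $i$ are independent samples from one continuous distribution. Let $K$ be their Kuiper statistic, which has the law of $K_{n_i,n_\ell}$.

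Fix $x\le y$ in (3). Suppose first that $\gamma_\ell\le\gamma_i$ throughout $[x,y]$. By (A1), each event in group $\ell$ with rank in $[x,y]$ is also a starred event of the same rank. Comparing the two samples on $[q_i(x),q_i(y)]$ gives $E(y)-E(x-)\le K$.

Otherwise, let $z$ be the largest point of $[x,y]$ with $\gamma_\ell(z)\ge\gamma_i(z)$. Then

$$E(y)-Z(z)=\{\hat a_\ell^q(y)+\hat b_\ell^q(z)\}-\{\hat a_i^q(y)+\hat b_i^q(z)\}.$$

Each pair of braces is the fraction of a group that either leaves by rank $z$ or has an event in $(z,y]$. By (A1), a subject of group $\ell$ who leaves by $z$ also does so in the starred record. Since $\gamma_\ell<\gamma_i$ on $(z,y]$, an event there is also a starred event. Comparing the samples on $[-q_i(z),q_i(y)]$ gives $E(y)-Z(z)\le K$.

Thus $D_{i\ell}\le K$. Reversing the inequalities between $\gamma_i$ and $\gamma_\ell$ reverses the inclusions, and gives $D_{\ell i}\le K$ with the same $K$.

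Next, $\hat a_i^q(y)-\hat a_i^q(x)$ is at most the fraction of group $i$ with $V\in(x,y]$. Also, $\hat r_i^q(y)$ is at least the fraction with $V\le y$. So $D_i$ is bounded by the one-sample Kuiper statistic of the uniform variables $V$. A union bound proves the coverage statement.

**(b)** Suppose that $\hat\Delta=\hat\Delta_{i\ell}(s,t)>c_{i\ell}$. As in (A4), $\hat r_i(s)\ge\hat r_\ell(t)$ and $\hat\Delta=\hat a_i(s)-\hat a_\ell(t)-\hat m$, where

$$\hat m=\max_{u\le\hat r_\ell(t)}(\hat A_i-\hat A_\ell)(u)=\max_{u\le\hat r_\ell(t)}(\hat B_\ell-\hat B_i)(u)\ge0 .$$

Let $y=\min\{F_i(s),F_\ell(t)\}$, and now use the processes $E=\hat a_i^q-\hat a_\ell^q$ and $Z=\hat b_\ell^q-\hat b_i^q$ of $D_{\ell i}$.

Take $z\le y$. If $\hat r_i^q(z)\le\hat r_\ell^q(z)$, monotonicity of $\hat A_i$ gives $E(z)\le\hat m$. Otherwise, monotonicity of $\hat B_i$ gives $Z(z)\le\hat m$.

If $E(y)>\hat m$, take the longest interval $[x,y]$ on which the step function $E$ exceeds $\hat m$. Then $E(x-)\le\hat m$, and $Z\le\hat m$ on $[x,y]$. In every case, therefore, $E(y)\le\hat m+c_{i\ell}$. Since $\hat a_\ell^q(y)\le\hat a_\ell(t)$, we obtain

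$$\hat\Delta\le\hat a_i(s)-\hat a_i^q(y)+c_{i\ell}.$$

This forces $y<F_i(s)$, and hence $F_\ell(t)=y<F_i(s)$. The inequality $D_i\le c_i$ gives the remaining bound. ∎

## A5. Proofs of Theorems 4 and 5

We use the following observation twice. Suppose that $E$ and $Z$ are continuous, that $E>Z$ on $[x',y']$, and that $E(y')>E(x')$. Divide the interval into pieces on which the oscillation of $E$ is less than $\min(E-Z)$. On some piece $[x,y]$, the function $E$ rises. On that piece,

$$E(y)>\max\Big\{E(x),\ \sup_{[x,y]}Z\Big\}. \tag{A6}$$

The population versions of the processes in (3) satisfy $E-Z=r_\ell^q-r_i^q$. Hence any violation of (Q2), or of (4), produces (A6).

**Proof of Theorem 4.** The level follows from Theorem 3(a). Part (a) follows from (A6), the Glivenko–Cantelli theorem and $c_{i\ell}\to0$.

For (b), put $F=\min_ir_i$, which is continuous and strictly increasing. Fix $\ell$, and consider

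$$h=F-a_\ell=\min_i(b_i+a_i-a_\ell).$$

Near a time at which $F<r_\ell$, only groups with $r_i<r_\ell$ can attain this minimum. By (4), $h$ is locally nondecreasing there. Everywhere $h\le b_\ell$, with equality where $F=r_\ell$. Since $b_\ell$ is nondecreasing, $h$ is nondecreasing on $[0,\tau]$.

The proper vector $q_1=\dots=q_d=F^{-1}$ therefore satisfies (Q1), and (Q2) is exactly (4). By Theorem 1(c), $\boldsymbol P$ is a total variation limit of null laws with regular copulas. At fixed sample sizes, the rejection probability of any test is continuous under this convergence. This proves (b).

For (c), suppose that (4) holds and the $G_i$ are equal. On an interval where $r_i<r_\ell$, we have $S_i>S_\ell$. For the same $(V,W)$, a censoring observed there in group $\ell$ is then also observed in group $i$. So $b_\ell-b_i$ is nonincreasing on that interval.

Together with (4), this makes $r_\ell-r_i$ nonincreasing wherever it is positive. It starts at zero, so it is never positive. Hence all $r_i$ are equal, and strict monotonicity of $C(\cdot,v)$ gives $H_0^S$. ∎

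**Proof of Theorem 5(a).** Work on the almost sure event that all empirical functions converge uniformly. Take any sequence $q^N\in\mathcal R_N$. Since $D_i(q^N)\le c_i\to0$, the nondecreasing functions $a_i\circ q_i^N$ are 1-Lipschitz up to a uniformly vanishing additive error.

Along a subsequence, they converge uniformly to 1-Lipschitz functions, and the endpoints $e_i^N$ converge. By continuity of $a_i^{-1}$, the vectors $q^N$ converge to a quantile vector $q$. The bounds on $D_i$ give (Q1).

If (Q2) failed, (A6) would keep some $D_{i\ell}(q^N)$ bounded away from zero, contradicting $c_{i\ell}\to0$. Thus $q\in\mathcal Q$. Every limit point of $\psi(q^N)$ consequently lies in $\Psi$. ∎

**Proof of Theorem 5(b).** Let $q^n\to q\in\mathcal Q$, with $q^n$ proper and $\psi(q^n)\to\psi_0$. Rescale the argument of $q_i^n$ linearly so that its endpoint is $e_i$. This preserves both limits, since it changes the associated distribution by at most $|e_i^n-e_i|$ in total variation.

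Fix $\varepsilon>0$. Choose a bounded open set $O\subset\mathbb R$ containing $0$, $\tau$ and the countably many levels of constancy of the $q_i$. Since the $r_i$ are continuous, we can arrange that $\int_{O\cap[0,\tau]}dr_i<\varepsilon$ for every $i$. Put $\omega(t)=\operatorname{dist}(t,O^c)$. Both functions $t\pm\omega(t)$ are nondecreasing.

Obtain $q_i^\sharp$ from $q_i$ by linear interpolation across each component of $q_i^{-1}(O)$ in $[0,e_i]$. The vector $q^\sharp$ is proper. For $0<\theta<1$, define

$$q_i'=(1-\theta)\operatorname{median}\{q_i-\omega(q_i),\ q_i^n,\ q_i+\omega(q_i)\}+\theta q_i^\sharp .$$

Then $q'$ is proper, and $q_i'=q_i$ outside $q_i^{-1}(O)$. We claim that $\psi(q')-\psi(q^n)\to0$ when first $\theta\to0$ and then $n\to\infty$. For medians and means, this follows from uniform convergence to $q$.

For $w_{i\ell}$ with $i\ne\ell$, only pairs $(x,y)\in[0,e_i]\times[0,e_\ell]$ matter. The other pairs contribute equally for all proper vectors with these endpoints. There are two cases.

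- If $q_i(x)\ne q_\ell(y)$, both $q'$ and $q^n$ eventually order the pair as $q$ does.
- If $q_i(x)=q_\ell(y)$, then for almost every such pair the common value is a level of constancy, so it lies in $O$. For large $n$, the two medians equal $q_i^n(x)$ and $q_\ell^n(y)$. These values differ for almost every pair. Hence, for small $\theta$, the vectors $q'$ and $q^n$ give the same order.

Dominated convergence proves the claim. We can thus choose $q'$ with $\|\psi(q')-\psi_0\|<\varepsilon$. Lemma 3 gives a model with a regular copula and quantile vector $q'$ for which $d_{TV}(P_i',P_i)\le(d+5)\varepsilon$ for all $i$. Letting $\varepsilon\to0$ completes the proof. ∎
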